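\documentclass[aps,prapplied,onecolumn,11pt,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Temperature sensing at the ultimate quantum limit via quadratic optomechanical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical resonator with quadratic optomechanical (QOM) coupling softens at a critical point (CP), and the steep temperature dependence of its noise spectrum there has been proposed as a resource for thermometry.
Here, we determine the best precision with which any device coupled to the same Ohmic bath can estimate the temperature $T$ in a time $\tau$, and we show that the QOM sensor reaches it.
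For arbitrary probes, coupling strengths and adaptive control, the Fisher information obeys $T^{2}\F\leq\frac13\ln\cosh(x/2)-\frac16\tanh^{2}(x/2)$ with $x=\pi k_BT\tau/\hbar$, so that the error satisfies $\delta T^{2}>6\hbar T/(\pi k_B\tau)$.
The light leaving the linearized QOM system saturates this bound for every $x$ as $T\to0$, provided that the drive approaches the CP within a window that we identify.
At long times, fixed-phase homodyne detection with efficiency $\eta$ comes within a factor $1.49+0.62/\sqrt{\eta}$ of the smallest possible error.
The error of the sensor can therefore fall as $\sqrt{T}$ on cooling, and no thermometer using the same contact can improve on this law.
\end{abstract}

\maketitle

\section{Introduction}

Optomechanical devices convert weak forces on a mechanical resonator into optical signals~\cite{Aspelmeyer}. One such force is the Brownian noise of the environment, and reading it out turns the device into a thermometer~\cite{Purdy}.

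When the cavity frequency depends on the square of the displacement~\cite{Thompson}, light can cancel the mechanical restoring force. Such a quadratic optomechanical (QOM) system breaks its reflection symmetry at a critical point (CP) of the drive~\cite{Seok}. Tang, Xu, Liao, Jing, and Kuang~\cite{Tang} proposed to use this point for temperature sensing. They showed that the temperature derivative of the mechanical power spectral density (PSD) diverges at the CP and does not decrease as $T\to0$. A slope, however, does not fix the error of an estimate. The error also depends on the fluctuations of the signal, the readout noise and the measurement time, and all of these are accounted for by the Fisher information $\F$~\cite{BC,Review}.

Much is known about $\F$ at low temperature. Beyond weak coupling, its exponential decay is replaced by a power law, typically $\F\propto T^{2}$ for an Ohmic bath~\cite{Correa,HC,Jorgensen}. Gapless or critical probes reach $\F\propto T^{-2}$ when the waiting time is not counted~\cite{HC,Zhang}, and quadratic interactions have been found to help as well~\cite{Ullah}. With time as a resource, Sekatski and Perarnau-Llobet~\cite{Sekatski} bounded $\F$ for arbitrary control. Their bound assumes Markovian dynamics and grows with the squared spectral width of the coupling operator, which is infinite for a mechanical coordinate. Recent non-Markovian studies find finite-time gains for particular oscillator probes~\cite{Winczewski,Naseem}. These results leave open how large $\F$ can be in a given time when the probe and the coupling are unrestricted, and which device is optimal.

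We answer both questions for the bath of Ref.~\cite{Tang}. We find the optimum over all protocols in closed form at every finite time [Eq.~(\ref{main})], with no Markov or weak-coupling approximation. We then show that the linearized QOM model of Ref.~\cite{Tang}, with no additional mode and no squeezed input, attains it at low temperature [Eq.~(\ref{sat})]. At a fixed drive the best achievable error levels off as $T\to0$. If the drive follows the CP at a suitable distance, the error keeps falling as $\sqrt T$, even with lossy homodyne detection [Eq.~(\ref{hom})].

Several earlier ideas enter. The long-time slope of our bound is the quantum of thermal conductance~\cite{Pendry,Rego} divided by $k_BT^{2}$. It can be anticipated by summing over frequencies the single-mode limits known for radiometry~\cite{Nair} and for adaptive estimation of thermal noise~\cite{Pirandola}. Information rates of output light have been studied for classical random signals~\cite{Ng} and for a parametric oscillator near threshold~\cite{Blinova}. Our finite-time calculation uses a standard conformal map~\cite{BY,CT}, and in field-theory language it yields the Bures metric of thermal states restricted to an interval. Related fidelities have been obtained in short-interval expansions~\cite{Sui} and holographically~\cite{Holo}, and a general theory of local Fisher information is developed in Ref.~\cite{Frob}. Our derivation does not use those results. Our contribution is the exact limit for thermometers and its attainment.

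Section~\ref{model} sets up the model and the figure of merit, and Sec.~\ref{limit} derives the quantum limit. Section~\ref{susc} expresses the information in the output light through the mechanical susceptibility. Section~\ref{sensing} treats finite times, homodyne detection and the range of validity, and Sec.~\ref{concl} concludes.

\section{Quadratic optomechanics}\label{model}

We set $\hbar=k_B=1$ and take the Hamiltonian of Ref.~\cite{Tang},
\begin{equation}
H=\tfrac12\omega_m(Q^{2}+P^{2})+2gA^{\dag}AQ^{2}+\Omega(A^{\dag}+A),\qquad g<0 .
\end{equation}
Here $A$ is a resonantly driven optical mode that decays at the rate $\gamma_c$ into a port with vacuum input. The mechanical mode is damped at the rate $\gamma_m$ by an Ohmic bath. The bath exerts a zero-mean Gaussian force $\xi$ with
\begin{equation}\label{bath}
\langle\xi(t)\xi(t')\rangle=\int\frac{d\omega}{2\pi}S_m(\omega)e^{-i\omega(t-t')},\qquad
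S_m(\omega)=\frac{2\gamma_m}{\omega_m}\,\omega\,[n(\omega)+1],
\end{equation}
where $n(\omega)=1/(e^{\omega/T}-1)$. The commutator of $\xi$ does not depend on $T$.

The CP lies at $\Omega_c^{2}=\gamma_c^{2}\omega_m/(16|g|)$. We work above it and measure the distance by
\begin{equation}
\epsilon=\sqrt{\Omega^{2}/\Omega_c^{2}-1}>0 .
\end{equation}
The mean fields~\cite{Tang} then satisfy $|\alpha|^{2}=\omega_m/(4|g|)$ and $Q_s^{2}=\epsilon\gamma_c/(4|g|)$. In particular $\omega_m+4g|\alpha|^{2}=0$, so the bare spring is cancelled. We take $Q_s>0$, choose the optical phase so that $\alpha>0$, and write $Q=Q_s+q$ and $A=\alpha+(X+iY)/\sqrt{2\gamma_c}$. With $\Gamma=8\epsilon\omega_m$, the linearized Langevin equations of Ref.~\cite{Tang} become
\begin{subequations}\label{lin}
\begin{align}
(\partial_t^{2}+\gamma_m\partial_t)\,q/\omega_m&=\xi+\tfrac12\sqrt\Gamma\,X,\label{linq}\\
(1+2\partial_t/\gamma_c)X&=-\epsilon Y+2X_\inn,\label{linX}\\
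(1+2\partial_t/\gamma_c)Y&=\epsilon X+\sqrt\Gamma\,q+2Y_\inn .\label{linY}
\end{align}
\end{subequations}
The input field is $a_\inn=(X_\inn+iY_\inn)/\sqrt2$, and each of its quadratures has PSD $1/2$. The outputs are $X_\out=X-X_\inn$ and $Y_\out=Y-Y_\inn$.

We use the Fourier transform $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and omit the hat on operators. With $\lambda=1-2i\omega/\gamma_c$, the stationary solution is $q=\chi(\xi+\xi_c)$, where
\begin{equation}\label{chi}
\chi^{-1}=-\frac{\omega^{2}+i\gamma_m\omega}{\omega_m}+\frac{4\epsilon^{2}\omega_m}{\lambda^{2}+\epsilon^{2}},\qquad
\xi_c=\sqrt\Gamma\,\frac{\lambda X_\inn-\epsilon Y_\inn}{\lambda^{2}+\epsilon^{2}} .
\end{equation}
The PSD of the backaction force $\xi_c$ and the outgoing phase quadrature are
\begin{equation}\label{Yout}
S_c(\omega)=\frac{4\epsilon\omega_m}{1+(\epsilon+2\omega/\gamma_c)^{2}},\qquad
Y_\out=\frac{2\epsilon X_\inn+\lambda(2Y_\inn+\sqrt\Gamma q)}{\lambda^{2}+\epsilon^{2}}-Y_\inn .
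\end{equation}
We assume $16\epsilon^{2}\omega_m^{2}<\gamma_m\gamma_c$, which guarantees stability. Indeed, for small $\epsilon$ the four decay rates are close to $4\epsilon^{2}\omega_m^{2}/\gamma_m$, $\gamma_m$ and $\gamma_c/2$ (twice). No pole can cross the real axis as $\epsilon$ grows in this range, because $\chi^{-1}(0)\neq0$ and $|\lambda^{2}+\epsilon^{2}|\geq1$ gives $\operatorname{Im}\chi^{-1}\neq0$ for $\omega\neq0$.

A locally unbiased estimate of $T$ has variance $\delta T^{2}\geq1/\F$. Maximized over measurements, $\F$ becomes the quantum Fisher information (QFI)~\cite{BC},
\begin{equation}\label{qfi}
\F=\sup_{O=O^{\dag}}\frac{(\partial_T\langle O\rangle)^{2}}{\Var O}.
\end{equation}
As usual in local estimation, the settings may be chosen with an approximate value of $T$ in mind, but they are held fixed under $\partial_T$. We use the following known fact~\cite{Monras,Jiang}. For a zero-mean Gaussian state of finitely many modes with no pure normal mode, the supremum is attained by an observable quadratic in the quadratures.

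Consider such an observable, $O=\iint\kappa(t,t')Z(t)Z(t')\,dt\,dt'$, with $\kappa$ real and symmetric. If $Z$ is a stationary Hermitian Gaussian field with zero mean and unsymmetrized PSD $S$, Wick's theorem gives
\begin{equation}\label{var}
\Var O=\iint\frac{d\omega\,d\omega'}{4\pi^{2}}|\hat\kappa(\omega,\omega')|^{2}\,W,\qquad
W=S(\omega)S(\omega')+S(-\omega)S(-\omega').
\end{equation}

\section{Quantum limit}\label{limit}

Let an arbitrary apparatus be prepared independently of $T$ and uncorrelated with the bath. During the window $|t|<\tau/2$ it couples to the bath through $-B(t)\xi(t)$ in the interaction picture, where $B(t)$ is any observable of the apparatus. Nonlinear dynamics, entangled ancillas, intermediate measurements and feedback are all allowed. We understand such an evolution as the limit of time-sliced ones, in which each slice involves $\xi$ smeared with a smooth function supported in the window. The QOM system is one example, with or without linearization.

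We will show that the Fisher information of every such experiment obeys
\begin{equation}\label{main}
\boxed{\;T^{2}\F\leq\Phi(x)=\frac13\ln\cosh\frac x2-\frac16\tanh^{2}\frac x2,\qquad x=\pi T\tau .\;}
\end{equation}

A sliced experiment is a $T$-independent measurement on finitely many smeared forces. After adding further smeared forces if necessary, these form a set of canonical modes. Their state is Gaussian, and it has no pure normal mode because $S_m(\omega)>0$ for all $\omega$. Hence $\F$ is at most the supremum of Eq.~(\ref{qfi}) over quadratic forms in $\xi$ with smooth kernels supported in the window.

Any continuous bound $\F\leq b(T)$ obtained in this way survives the limit of fine slicing. For any finite binning of the outcomes it implies
\[
\arccos\sum_j\sqrt{p_j(T_1)\,p_j(T_2)}\leq\frac12\int_{T_1}^{T_2}\sqrt{b}\;dT .
\]
This inequality is preserved under limits of the probabilities $p_j$, and it returns $\F\leq b$ when $T_2\to T_1$. It therefore suffices to show that the supremum over kernels equals $\Phi/T^{2}$.

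The normalization of $\xi$ drops out of Eq.~(\ref{qfi}). Omitting the factor $2\gamma_m/\omega_m$, the correlation function (\ref{bath}) is
\begin{equation}\label{CT}
C_T(t)=-\frac{\pi T^{2}}{2\sinh^{2}[\pi T(t-i0)]}=-\frac{1}{2\pi(t-i0)^{2}}+\frac{\pi T^{2}}{6}+O(t^{2}).
\end{equation}
To remove the constraint on the support, we map the window onto the real line by~\cite{BY,CT}
\begin{equation}\label{map}
s=\ln\frac{\sinh[\pi T(\tau/2+t)]}{\sinh[\pi T(\tau/2-t)]},\qquad
\frac{dt}{ds}=\frac{1}{2\pi T}\,\frac{\sinh x}{\cosh s+\cosh x}.
\end{equation}
In terms of $u=e^{2\pi Tt}$ we have $C_T\,dt\,dt'=-du\,du'/[2\pi(u-u'-i0)^{2}]$. This form is invariant under increasing M\"obius maps of $u$, and $e^{s}$ is such a map. Therefore, for every $T$,
\begin{equation}\label{cov}
C_T(t-t')=\frac{ds}{dt}\,\frac{ds'}{dt'}\,C_*(s-s'),\qquad C_*\equiv C_{1/2\pi}.
\end{equation}
The field $\xi\,dt/ds$ is thus stationary on the whole $s$ axis, with PSD $\sigma(k)=k/(1-e^{-2\pi k})$. Equation~(\ref{var}) applies to it with
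\begin{equation}
W=(1+e^{-2\pi K})\,\sigma(k)\sigma(k'),\qquad K=k+k'.
\end{equation}

In the same coordinate the signal is $T\partial_T\langle O\rangle=\iint\kappa D\,ds\,ds'$, where $D=(dt/ds)(dt'/ds')\,T\partial_TC_T$. By the Cauchy--Schwarz inequality, $T^{2}$ times the supremum is
\begin{equation}\label{CS}
\Phi=\iint\frac{dk\,dk'}{4\pi^{2}}\,\frac{|\hat D(k,k')|^{2}}{W}.
\end{equation}
This is an equality, because $W$ is positive and polynomially bounded, so that finite sums of products of smooth compactly supported functions are dense in the norm (\ref{var}).

To find $D$, let $f(s)=T\partial_Ts$ at fixed $t$ and $\tau$. Explicitly, $f=a_+\coth a_+-a_-\coth a_-$ with $a_\pm=\pi T(\tau/2\pm t)$. Thus $f$ is bounded, and its $s$ derivatives decay exponentially. Differentiating Eq.~(\ref{cov}) gives
\begin{equation}\label{D}
D(s,s')=\partial_s[f(s)C_*(s-s')]+\partial_{s'}[f(s')C_*(s-s')].
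\end{equation}
Its Fourier transform is
\begin{equation}
\hat D=-i\hat f(K)\,[k\sigma(-k')+k'\sigma(k)]=-i\hat f(K)\,(1-e^{-2\pi K})\,\sigma(k)\sigma(k').
\end{equation}
The factor $1-e^{-2\pi K}$ removes the singularity of $\hat f$ at $K=0$. At fixed $K$,
\begin{equation}
\int dk\,(1-e^{-2\pi K})\sigma(k)\sigma(k')=\int dk\,\frac{kk'}{2}(\coth\pi k+\coth\pi k')=\frac{K^{3}}6+\frac K6 .
\end{equation}
The two terms come from the two parts of $\coth\pi k=\operatorname{sgn}k\,[1+2/(e^{2\pi|k|}-1)]$. Equation~(\ref{CS}) now reduces to
\begin{equation}\label{Phif}
\Phi=\frac{1}{24\pi^{2}}\int dK\,|\hat f(K)|^{2}K(1+K^{2})\tanh\pi K .
\end{equation}

The function $\hat f$ follows from the diagonal of $D$. Expanding Eq.~(\ref{D}) about $s'=s$ gives $D(s,s)=(f'-f''')/(12\pi)$, whereas Eq.~(\ref{CT}) gives $D(s,s)=(\pi T^{2}/3)(dt/ds)^{2}$. Hence
\begin{equation}
f'-f'''=\frac{\sinh^{2}x}{(\cosh s+\cosh x)^{2}} .
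\end{equation}
We transform the right-hand side by differentiating the standard integral
\[
\int\frac{e^{iKs}\,ds}{\cosh s+\cosh x}=\frac{2\pi\sin Kx}{\sinh x\,\sinh\pi K}
\]
with respect to $x$. The result is
\begin{equation}
-iK(1+K^{2})\hat f(K)=\frac{2\pi\,\psi}{\sinh x\,\sinh\pi K},\qquad
\psi=\cosh x\sin Kx-K\sinh x\cos Kx ,
\end{equation}
and Eq.~(\ref{Phif}) becomes
\begin{equation}\label{Phiint}
\Phi\sinh^{2}x=\frac23\int_0^\infty\frac{\psi^{2}\,dK}{K(1+K^{2})\sinh2\pi K}.
\end{equation}

To evaluate this integral, note that $\partial_x\psi=(1+K^{2})\sinh x\sin Kx$, and that
\[
\int_0^\infty\frac{\sin2Kx}{\sinh2\pi K}\,dK=\frac14\tanh\frac x2,\qquad
\int_0^\infty\frac{\sin^{2}Kx}{K\sinh2\pi K}\,dK=\frac12\ln\cosh\frac x2 .
\]
Differentiating Eq.~(\ref{Phiint}) therefore gives
\begin{align}
\frac{d}{dx}\left(\Phi\sinh^{2}x\right)&=\frac23\sinh x\cosh x\,\ln\cosh\frac x2-\frac16\sinh^{2}x\,\tanh\frac x2\nonumber\\
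&=\frac{d}{dx}\left[\frac13\sinh^{2}x\,\ln\cosh\frac x2-\frac16(\cosh x-1)^{2}\right].
\end{align}
Both $\Phi\sinh^{2}x$ and the bracket vanish at $x=0$. This proves Eq.~(\ref{main}).

The bound contains no parameter of the device. For $x\ll1$ it behaves as $\Phi\simeq x^{4}/192$, so almost nothing can be learned in a time much shorter than $\hbar/k_BT$, however strong the coupling. For $x\gg1$ it approaches $(x-1-\ln4)/6$. Since $\Phi<x/6$ for all $x>0$, we obtain in ordinary units
\begin{equation}\label{unc}
\delta T^{2}\,\tau>\frac{6\hbar T}{\pi k_B}.
\end{equation}
For example, a $1\%$ measurement at $1~\mu$K through one contact takes more than $0.14$~s. Here $\tau$ is the whole contact time, including any thermalization.

The long-time form of the bound also holds for structured baths. Let the force have PSD $S=hS_m$, where $h$ is even, continuous, positive and independent of $T$. Suppose that $h(\omega)/h(\omega')\leq c\,(1+|\omega-\omega'|)^{\nu}$ for some constants $c$ and $\nu$. Drude cutoffs and Lorentzian resonances are of this type.

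Let $\varphi$ be the indicator function of a slightly enlarged window convolved with a fixed smooth bump, so that $\varphi=1$ on the window. Multiplying the signal kernel by $\varphi(t')$ leaves the signal unchanged. The Cauchy--Schwarz inequality in the original time coordinate then gives
\begin{equation}
T^{2}\F\leq\int\frac{dK}{2\pi}|\hat\varphi(K)|^{2}J(K),\qquad
J(K)=\int\frac{d\omega}{2\pi}\frac{[T\partial_TS(\omega)]^{2}}{2\cosh(K/2T)\,m(\omega)\,m(\omega-K)},
\end{equation}
where $m(\omega)=S(\omega)e^{-\omega/2T}$ is even. Since $|\partial_\omega\ln(m/h)|\leq1/(2T)$, the denominator is at least $m(\omega)^{2}/[c(1+|K|)^{\nu}]$. Moreover, $(T\partial_TS/m)^{2}=y^{2}n(n+1)$ with $y=\omega/T$, and
\begin{equation}\label{pi3}
\int_0^\infty y^{2}n(n+1)\,dy=\frac{\pi^{2}}3 .
\end{equation}
Thus $J$ is polynomially bounded and continuous, with $J(0)=\pi T/6$. The weight $|\hat\varphi|^{2}/(2\pi\tau)$ is a Fej\'er kernel times a rapidly decaying function, and it tends to $\delta(K)$ as $\tau\to\infty$. It follows that $\limsup_{\tau\to\infty}\F/\tau\leq\pi/(6T)$ for all these baths.

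\section{Mechanical susceptibility}\label{susc}

We now return to Eqs.~(\ref{lin}) and ask how much of the available information reaches the light. This section treats the standard long-record limit, in which different frequencies are independent and their QFIs add with density $\tau\,d\omega/2\pi$~\cite{Ng,Blinova}. We write $\dot\F$ for the information per unit time.

At a frequency $\omega>0$ there are three inputs, $v=(b,a_+,a_-^{\dag})^{\mathsf T}$. The bath mode $b$, defined by $\xi(\omega)=\sqrt{2\gamma_m\omega/\omega_m}\,b$, has occupation $n$. The optical sidebands $a_\pm=a_\inn(\pm\omega)$ are in vacuum. The field that returns to the bath is $\xi-2\gamma_m\dot q/\omega_m$~\cite{GZ}. After absorbing phases into the inputs, its mode is $b_\out=rb+r_+a_++r_-a_-^{\dag}$, with
\begin{equation}
r=\left|\frac{\chi}{\tilde\chi}\right|,\qquad
r_\pm^{2}=\frac{2\gamma_m\omega}{\omega_m}|\chi|^{2}S_c(\pm\omega),\qquad
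\tilde\chi^{-1}=\chi^{-1}+\frac{2i\gamma_m\omega}{\omega_m}.
\end{equation}
Thus $\tilde\chi$ is the mechanical susceptibility with the sign of $\gamma_m$ reversed.

Scattering preserves commutators, so the optical outputs span exactly those combinations of the $v_i$ that commute with $b_\out^{\dag}$. Their state is Gaussian, has no pure normal mode because $r_\pm>0$, and is invariant under $v\to e^{i\theta}v$. The optimal observable therefore has the form $O=v^{\dag}Mv$, where $M$ is Hermitian and annihilates $(r,r_+,-r_-)^{\mathsf T}$. We normalize it by $\partial_n\langle O\rangle=M_{11}=1$. Wick's theorem gives
\begin{equation}
\Var O=n(n+1)+n|M_{12}|^{2}+(n+1)|M_{13}|^{2}+|M_{23}|^{2}.
\end{equation}
The first row of the constraint reads $r+r_+M_{12}-r_-M_{13}=0$. By the Cauchy--Schwarz inequality, it implies $\Var O\geq n(n+1)(1+1/\Lambda)$, where
\begin{equation}\label{Lambda}
\Lambda=\frac{(n+1)r_+^{2}+nr_-^{2}}{r^{2}}=|\tilde\chi(\omega)|^{2}\left[S_m(\omega)S_c(\omega)+S_m(-\omega)S_c(-\omega)\right].
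\end{equation}
Equality is reached with real $M_{12}$ and $M_{13}$ and with $M_{23}=0$. The other two rows then fix $M_{22}$ and $M_{33}$, which do not affect the variance. Using $T\partial_Tn=yn(n+1)$, we obtain the exact QFI rate of the output light,
\begin{equation}\label{rate}
\dot\F_\out=\frac{1}{2\pi T}\int_0^\infty dy\;y^{2}n(n+1)\,\frac{\Lambda}{1+\Lambda}.
\end{equation}
The susceptibility enters only through the fraction $\Lambda/(1+\Lambda)$. By Eq.~(\ref{pi3}), the limit $\pi/(6T)$ is approached when $\Lambda\gg1$ across the thermal band $\omega\sim T$. A tall but narrow peak is not enough.

Consider first a fixed drive. Then $\tilde\chi$ is bounded on the real axis, and as $T\to0$
\[
\Lambda/T\to(2\gamma_m/\omega_m)\,|\chi(0)|^{2}S_c(0)\,y\,(2n+1).
\]
Dominated convergence and $\int_0^\infty y^{3}n(n+1)(2n+1)\,dy=\pi^{2}$ give
\begin{equation}\label{fixed}
\lim_{T\to0}\dot\F_\out=\frac{\pi\gamma_m(1+\epsilon^{2})}{4\omega_m^{2}\epsilon^{3}} .
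\end{equation}
This constant grows toward the CP, and it is the estimation-theoretic counterpart of the temperature-independent slope of Ref.~\cite{Tang}. It is nevertheless a vanishing fraction of $\pi/(6T)$. Tuning all the way to the CP does not help either. At fixed $T$, the limit $\epsilon\to0$ gives $\Lambda\to0$ for every $\omega>0$, so that $\dot\F_\out\to0$ although the slope of the PSD diverges.

The optimum lies between these cases. Let $\epsilon$ and $T$ both tend to zero, and define $\vartheta=\gamma_mT/\omega_m^{2}$. Equations~(\ref{chi}), (\ref{Yout}) and (\ref{Lambda}) give, at fixed $y$,
\begin{equation}
\frac1\Lambda=\left(\frac{2\epsilon^{3}}{\vartheta y}+\frac{\vartheta y}{8\epsilon}\right)\tanh\frac y2\;[1+o(1)] .
\end{equation}
By dominated convergence in Eq.~(\ref{rate}), $T\dot\F_\out\to\pi/6$ if and only if $\vartheta/\epsilon\to0$ and $\epsilon^{3}/\vartheta\to0$. The sensor is thus optimal precisely in the window
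\begin{equation}\label{window}
\vartheta\ll\sqrt{\Omega^{2}/\Omega_c^{2}-1}\ll\vartheta^{1/3}.
\end{equation}
The ratio of its two edges diverges as $T\to0$, so rough knowledge of $T$ is enough to set the drive.

\section{Temperature sensing}\label{sensing}

The same drive saturates Eq.~(\ref{main}) at finite times, without any long-record assumption. The reason is that the output light contains a local copy of the quantum force $\xi(t)$, from which the backaction can be subtracted as in variational readout~\cite{Kimble}.

Let $L=1-2\partial_t/\gamma_c$. Eliminating the inputs from Eqs.~(\ref{linX}) and (\ref{linY}) gives
\[
LX=\epsilon Y+2X_\out,\qquad LY=-\epsilon X-\sqrt\Gamma\,q+2Y_\out ,
\]
and hence $\sqrt\Gamma\,Lq=-(L^{2}+\epsilon^{2})Y+2LY_\out-2\epsilon X_\out$. We apply $L$ to Eq.~(\ref{linq}) and substitute $Y=Y_\inn+Y_\out$. This yields the exact identity
\begin{equation}\label{Z}
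Z\equiv\frac{2(\partial_t^{2}+\gamma_m\partial_t)(LY_\out-\epsilon X_\out)}{\omega_m\sqrt\Gamma}-RY_\out-\sqrt\Gamma X_\out=L\xi+RY_\inn ,
\end{equation}
where
\begin{equation}
R=\frac{(\partial_t^{2}+\gamma_m\partial_t)(L^{2}+\epsilon^{2})+4\epsilon^{2}\omega_m^{2}}{\omega_m\sqrt\Gamma}.
\end{equation}
Only derivatives occur in Eq.~(\ref{Z}). When smeared inside the window, $Z$ is therefore an observable of the light emitted during the window. Its statistics do not depend on the initial state of the sensor. It is Gaussian, with PSD
\begin{equation}
S_Z(\omega)=\left(1+\frac{4\omega^{2}}{\gamma_c^{2}}\right)S_m(\omega)+N(\omega),\qquad
N=\frac{\left|4\epsilon^{2}\omega_m^{2}-(\omega^{2}+i\gamma_m\omega)(\lambda^{*2}+\epsilon^{2})\right|^{2}}{16\,\epsilon\,\omega_m^{3}} .
\end{equation}

The function $S_m(Ty)/T$ does not depend on $T$. For small $T$ and $\epsilon$, the added noise satisfies
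\begin{equation}
\frac{N(Ty)}{T}\leq c'\left(\frac{\epsilon^{3}}{\vartheta}+\frac{\vartheta}{\epsilon}\right)(1+y^{8}),
\end{equation}
with a constant $c'$ that depends only on the device. This tends to zero in the window (\ref{window}).

Now fix $x$ and $\delta>0$. By Sec.~\ref{limit}, there is a smooth kernel $\kappa_0(Tt,Tt')$, compactly supported in the window, whose quadratic form in $\xi$ has $(T\partial_T\langle O\rangle)^{2}/\Var O>\Phi(x)-\delta$. By scaling, $\kappa_0$ depends only on $x$ and $\delta$. We measure the same quadratic form in $Z$. Because $\hat\kappa_0$ decays faster than any power, dominated convergence applies to the rescaled signal and to the rescaled variance (\ref{var}). Both tend to their values for $\xi$. Since $\delta$ is arbitrary and Eq.~(\ref{main}) is an upper bound, we conclude that, in the window (\ref{window}),
\begin{equation}\label{sat}
\boxed{\;\lim_{T\to0,\ \pi T\tau=x}T^{2}\F_\out=\Phi(x)\quad\text{for every }x>0 .\;}
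\end{equation}
Lowering $T$ at fixed $T\tau$ is equivalent to raising $\omega_m$, $\gamma_m$ and $\gamma_c$ by a common factor, which leaves the bath (\ref{bath}) unchanged. Equation~(\ref{main}) is therefore the exact supremum over protocols at every $T$ and $\tau$.

This measurement needs lossless access to a quadratic form in two noncommuting quadratures. An ordinary spectrum measurement loses only a constant factor. Consider homodyne detection of the phase quadrature with efficiency $0<\eta\leq1$. The photocurrent is $I=\sqrt\eta\,Y_\out+\sqrt{1-\eta}\,Y_{\rm vac}$, where $Y_{\rm vac}$ is independent vacuum noise. For long records, a stationary Gaussian process with PSD $S_I$ has the Fisher information rate~\cite{Whittle,Ng}
\begin{equation}
\dot\F_{\rm hom}=\int_0^\infty\frac{d\omega}{2\pi}\,(\partial_T\ln S_I)^{2},
\end{equation}
and maximum-likelihood estimation attains it asymptotically.

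We choose $\epsilon=\vartheta/(8\sqrt\eta)$, at the lower edge of the window, where the backaction is comparable to the thermal noise. As $T\to0$ at fixed $y$, Eq.~(\ref{chi}) gives $\Gamma\chi\to i/(\sqrt\eta\,y)$, and Eq.~(\ref{Yout}) reduces to $Y_\out=Y_\inn+\Gamma\chi X_\inn+\sqrt\Gamma\chi\xi$. Hence
\begin{equation}
S_I\to\frac{2\sqrt\eta}{y}\,V,\qquad T\partial_TS_I\to2\sqrt\eta\,n(n+1),\qquad V=n+\frac12+\frac{y+1/y}{4\sqrt\eta}.
\end{equation}
Fatou's lemma, followed by Jensen's inequality with the weight $y^{2}n^{2}$, gives
\begin{equation}
\liminf_{T\to0}\,2\pi T\dot\F_{\rm hom}\geq\int_0^\infty dy\;y^{2}n^{2}\left(\frac{n+1}{V}\right)^{2}\geq\frac{I_0^{3}}{I_1^{2}} .
\end{equation}
The two integrals that appear here follow from $n^{2}=\sum_{k\geq2}(k-1)e^{-ky}$ and $n^{2}/(n+1)=\sum_{k\geq2}e^{-ky}$:
\begin{align}
I_0&=\int_0^\infty y^{2}n^{2}\,dy=2[\zeta(2)-\zeta(3)]\approx0.8858,\\
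I_1&=\int_0^\infty\frac{y^{2}n^{2}V}{n+1}\,dy=I_0+1-\zeta(3)+\frac{6\zeta(4)+\zeta(2)-7}{4\sqrt\eta}\approx0.6837+\frac{0.2847}{\sqrt\eta}.
\end{align}
The error exceeds the limit (\ref{unc}) by at most the factor $\pi I_1/\sqrt{3I_0^{3}}$. For long records at sufficiently low temperature, we therefore have
\begin{equation}\label{hom}
\delta T_{\rm hom}\leq\left(1.49+\frac{0.62}{\sqrt\eta}\right)\sqrt{\frac{6\hbar T}{\pi k_B\tau}} .
\end{equation}
The prefactor is $2.11$ for ideal detection and is below $3.5$ for $\eta=0.1$.

We finally comment on the range of validity. The bound (\ref{main}) needs no linearization. Equations~(\ref{rate})--(\ref{hom}) are statements about the linearized model (\ref{lin}), as are the results of Ref.~\cite{Tang}. That model does not contain $g$, and it describes the limit $g\to0$ at fixed $\epsilon$.

At finite $g$, linearization requires $\langle q^{2}\rangle\ll Q_s^{2}$. Treating $q$ as an oscillator of frequency $2\epsilon\omega_m$ and damping $\gamma_m$, driven by white backaction and thermal noise, gives the estimate
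\begin{equation}\label{Ginz}
\frac{\langle q^{2}\rangle}{Q_s^{2}}\approx\frac{2|g|\omega_m}{\gamma_m\gamma_c\,\epsilon^{2}}\left(1+\frac{\vartheta}{2\epsilon}\right).
\end{equation}
A given device can therefore follow the window (\ref{window}) only down to a finite temperature. Smaller $|g|/\gamma_c$ and a lower mechanical quality factor reduce this temperature, and smaller $|g|$ requires a larger photon number $\omega_m/(4|g|)$. For the parameters of Ref.~\cite{Tang} ($|g|/2\pi=245$~Hz, $\gamma_c/2\pi=5$~GHz, $\omega_m/2\pi=8.7$~MHz, $\omega_m/\gamma_m=10^{4}$), Eq.~(\ref{Ginz}) requires $\epsilon\gg0.03$. The operating point $\Omega-\Omega_c=0.01\gamma_m$ used there has $\epsilon\approx9\times10^{-6}$. We therefore do not claim that this particular device reaches the limit.

\section{Conclusions}\label{concl}

We have obtained the largest Fisher information about temperature that any apparatus can extract in a finite time through one Ohmic bosonic contact. It is an elementary function of $k_BT\tau/\hbar$ divided by $T^{2}$, and its long-time slope also bounds a broad class of structured baths. The linearized QOM sensor attains it at low temperature when the drive is kept at a suitable distance above the CP, and lossy homodyne detection retains the optimal law $\delta T\propto\sqrt{T/\tau}$. Going beyond the limit requires leaving this setting, for example by using several independent contacts. The performance of the QOM sensor inside the nonlinear critical region, where the ratio (\ref{Ginz}) is large, remains open, although it too is bounded by Eq.~(\ref{main}).

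\end{document}
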